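# RETRACTION ONTO THE CENTRAL FIBRE OF A FAMILY WITH SINGULAR FIBRES

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Let $f$ be a proper holomorphic function on an arbitrary reduced complex space. We retract a neighbourhood of the central fibre onto it by the flow of a real analytic vector field on a real analytic modification. No smoothness of the general fibres is assumed. The vector field is tangent to the exceptional divisor, and an example shows that Parusiński's construction by transverse fields cannot be extended. For proper holomorphic maps to a base of any dimension, we show that Thom's condition along the central fibre is necessary and sufficient for the existence of a subanalytic retraction whose specialization map is independent of the nearby fibre, invariant under monodromy, and locally trivial over the strata of a given complex Whitney stratification.

## 0. Introduction

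Let $f\colon\mathcal X\to\Delta$ be a proper holomorphic map to a small disc, and put $\mathcal X_s=f^{-1}(s)$. A retraction $r\colon\mathcal X\to\mathcal X_0$ restricts to specialization maps $r_s\colon\mathcal X_s\to\mathcal X_0$. Deligne [De] suggested that $r$ can be chosen compatible with the monodromy. Building on A'Campo [A'C], Clemens [Cl] and Kuo [Kuo], Parusiński [P1, Theorem 4.3] obtained a subanalytic retraction from a real analytic vector field on the oriented blow-up of a resolution of $\mathcal X$. He assumed that the general fibres are nonsingular, and posed the problem of removing this assumption. The difficulty is that a flow on a resolution need not descend along the singularities of the general fibres.

Other methods allow singular fibres but give no analytic flow. Goresky and MacPherson [GM, §6] use control data, and their map is only homotopic to the identity on $\mathcal X_0$. Lê and Menegon Neto [LM] construct collapsing maps for isolated singularities. Shiota's triangulation of Thom maps [Sh2] does not keep track of complex strata. Parusiński and Păunescu [PP] give local arc-wise analytic trivializations of equisingular families, and leave open whether one can lift trivializations to a resolution. Over bases of higher dimension, Nakayama and Ogus [NO] treat logarithmically smooth families.

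We first construct a blow-analytic retraction for every proper $f$ (Theorem 2.3). There are a real analytic modification $M\to\mathcal X$ and a real analytic vector field on $M$ whose flow descends to $\mathcal X$, sends fibres to fibres, fixes $\mathcal X_0$, and converges to a retraction. The field of [P1] crosses the boundary of the oriented blow-up, whereas ours is tangent to it. Proposition 2.5 gives a projective family for which no transverse field works, on any normal crossing resolution.

We then turn to the remaining conclusions of [P1], for a proper map to a base of any dimension. We look for a subanalytic retraction such that $r_s$ is independent of $s$ along each stratum of the base, is invariant under monodromy, is locally trivial over a prescribed complex Whitney stratification of $\mathcal X_0$, and has fibres homotopy equivalent to the Milnor fibres. Such a retraction, compatible with the strata of the nearby fibres, exists if and only if Thom's condition holds along $\mathcal X_0$ (Theorems 4.3 and 4.4). Over a disc every Whitney stratification of $(\mathcal X,\mathcal X_0)$ satisfies this condition (Corollary 4.5). For the way to achieve it in general by blowing up the base, see Sabbah [Sa1].

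The two retractions are different. We do not prove that the first is subanalytic, or that the second comes from an analytic flow.

Sections 1 and 2 use Zariski's method of successive discriminants and Whitney's interpolation, symmetrized in the manner of [PP]. Separating roots by a blowing-up is familiar from [BP]. To make the method global without projectivity, we use high powers of coordinates, an idea of Bishop [Bi], and a Grauert tube in the role of Jouanolou's device. Sections 3 and 4 refine the construction of [GM] by means of Mather's tubes [Ma], Goresky's families of lines [Go] and Shiota's isotopy lemma [Sh1]. The necessity of Thom's condition follows the method of [BMM].

## 1. Resolved stratifications

Complex spaces are reduced. We identify holomorphic and real tangent spaces, so $v(g)=dg(v)$ is $\mathbf C$-linear in $v$ when $g$ is holomorphic.

We use canonical resolution of singularities [BM], [W] in the following form.

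(R) *Let $N$ be a complex space and $S\subset\operatorname{Reg}N$ a dense open set with analytic complement. There is a proper map $Y\to N$, an isomorphism over $S$, such that $Y$ is nonsingular and $Y\setminus S$ is a divisor with simple normal crossings. Locally it is a sequence of blowings-up whose centres are preserved by the local isomorphisms of $(N,S)$.*

A local holomorphic vector field on $N$ whose flow preserves $N\setminus S$ is therefore tangent to the successive centres. It lifts to a holomorphic logarithmic vector field on $Y$.

**Definition 1.1.** A *resolved stratification* of a complex space $W$ is a finite partition into complex manifolds $S$, with $\bar S$ and $\bar S\setminus S$ analytic, together with resolutions $\sigma_S\colon Y_S\to\bar S$. We require that $\sigma_S$ be an isomorphism over $S$ and that $D_S=Y_S\setminus S$ be a divisor with simple normal crossings. The stratification is *compatible* with $A\subset W$ if each $A\cap S$ is open and closed in $S$.

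A vector field $v$ on $W$, tangent to the strata, is *admissible* if for every $S$ there is a real analytic section $\tilde v$ of $T_{Y_S}(-\log D_S)$ such that
$$d\sigma_S(\tilde v(y))=v(\sigma_S(y))\quad\text{for all }y\in Y_S.\tag{1.1}$$

Admissible fields are continuous, because the $\sigma_S$ are proper. They form a module over the ring of functions that are real analytic on every $Y_S$. These notions restrict to open subsets and to compatible analytic subsets.

**Lemma 1.2.** *A real analytic integral curve $\gamma$ of an admissible field lies in one stratum. Hence it is determined by its initial point.*

*Proof.* By analyticity, $\gamma(\tau)$ belongs to one stratum $S$ for all $\tau$ outside a discrete set. Suppose that $\gamma(\tau_0)\notin S$. On one side of $\tau_0$, the curve lifts to an integral curve of $\tilde v$ in $Y_S\setminus D_S$ that stays in a compact subset of $Y_S$. This lift extends to $\tau_0$, where it meets $D_S$. That is impossible, since $D_S$ is invariant. Uniqueness follows because $v$ is analytic on each stratum. $\square$

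**Lemma 1.3.** *Let $\pi\colon W'\to W$ be finite and proper, and suppose that $S'=\pi^{-1}(S)\to S$ is an unramified covering for every stratum $S$. Then the $S'$ form a resolved stratification for which the lifts of admissible fields are admissible.*

*Proof.* Let $N$ be the normalization of the closure of $S'$ in $Y_S\times_WW'$, and obtain $Y_{S'}$ from $(N,S')$ by (R). A local holomorphic logarithmic field on $Y_S$ lifts to a field on $N$ tangent to $N\setminus S'$. Indeed, at a general point of this divisor the covering is $(y_1,y')\mapsto(y_1^k,y')$, and normality takes care of the other points. So the field lifts to $Y_{S'}$.

Locally $\tilde v$ is a combination of such fields with real analytic coefficients, so it lifts too. An integral curve of the lift projects to a curve in $W'$ lying over an analytic integral curve of $v$. By Lemma 1.2 this curve lies in one stratum of $W'$. Its velocity is thus the lift of $v$, which proves (1.1). $\square$

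Now let $B$ have a resolved stratification. Let $P(b,z)$ be a monic polynomial of degree $d\ge1$ in $z$, holomorphic in $b\in B$, whose number of distinct roots is locally constant on each stratum $S$. The roots $a_1,\dots,a_d$, counted with multiplicity, are then locally holomorphic on $S$. Split $S\times\mathbf C$ into $S'=\{P=0\}$ and $S''=\{P\ne0\}$. On $S''$ put
$$\lambda_j=\frac1{z-a_j},\qquad p_k=\sum_j\lambda_j^k,\qquad q_k=p_k^{\,d!/k}\qquad(1\le j,k\le d).$$
As polynomials in $\lambda$, the $q_k$ are homogeneous of the same degree, and their only common zero is the origin. For an admissible field $v$ on $B$, let $\hat v$ be the lift of $v$ on $S'$, and on $S''$ set
$$\hat v=v+\sum_j\mu_j\,v(a_j)\,\partial_z,\qquad \mu_j=\frac{\sum_k\bar q_k\,(q_k/p_k)\,\lambda_j^k}{\sum_k|q_k|^2}.\tag{1.2}$$

**Lemma 1.4.** *The sets $S'$, $S''$ form a resolved stratification of $B\times\mathbf C$ for which all the fields $\hat v$, and $P\partial_z$, are admissible.*

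*Proof.* Lemma 1.3 deals with the strata $S'$. To resolve $S''$, consider the covering
$$\tilde S=\{(b,a)\in S\times\mathbf C^d;\ P(b,z)=\textstyle\prod_j(z-a_j)\}$$
of $S$, and let $\tilde Y$ be the normalization of $Y_S$ in it. Let $\tilde N\subset\tilde Y\times\mathbf C\times\mathbf P^{d-1}$ be the closure of the graph of $[\lambda_1:\dots:\lambda_d]$. Its quotient $N$ by the symmetric group is proper over $Y_S\times\mathbf C$ and contains $S''$ as a dense open set. Obtain $Y_{S''}$ from $(N,S'')$ by (R).

Let $u$ be a local holomorphic logarithmic field on $Y_S$, lifted to $\tilde Y$. On each component of $\tilde Y$, the function $a_i-a_j$ is either zero or invertible on $\tilde S$. By normality,
$$u(a_i-a_j)=h_{ij}\,(a_i-a_j)$$
with $h_{ij}$ holomorphic. On the $i$-th chart of $\tilde N$ the functions $\xi_j=(z-a_i)/(z-a_j)$ are the affine coordinates of $\mathbf P^{d-1}$. Put $u^{(i)}=u+u(a_i)\partial_z$ and $\theta=(z-a_i)\partial_z$. Then
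$$u^{(i)}(z-a_j)=h_{ij}(1-\xi_j)(z-a_j),\qquad\theta(z-a_j)=\xi_j(z-a_j).$$
Thus both fields multiply each $z-a_j$ and each $\xi_j$ by a holomorphic function. They are holomorphic on the chart, and preserve $\{P=0\}$ and the inverse image of $D_S$.

The meromorphic field $u_k=u+p_k^{-1}\sum_j\lambda_j^ku(a_j)\,\partial_z$ is invariant under the symmetric group, and
$$u_k=u^{(i)}+\frac{\sum_jh_{ij}\,\xi_j^{k-1}(\xi_j-1)}{\sum_j\xi_j^k}\,\theta.$$
Multiplication by $q_k/q_l$ clears this denominator on the open set $N_l=\{q_l\ne0\}$ of $N$. Hence $(q_k/q_l)u_k$ is holomorphic on $N_l$ and preserves the complement of $S''$. By (R) it lifts to a logarithmic field. The sets $N_l$ cover $N$, and on $N_l$
$$\hat u=\sum_k\frac{\overline{q_k/q_l}}{\sum_{k'}|q_{k'}/q_l|^2}\cdot\frac{q_k}{q_l}\,u_k .$$
So $\hat u$ is a real analytic logarithmic field on $Y_{S''}$. Since (1.2) is linear in $v$, the same holds for $\hat v$. The field $P\partial_z=\prod_{j\ne i}(z-a_j)\,\theta$ also lifts, and it satisfies (1.1) by continuity.

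It remains to check (1.1) for $\hat v$ at a point $y\in Y_{S''}$ over $(b,z)$. If $P(b,z)\ne0$, pass to the limit in (1.2). This is legitimate because the lift of $v$ to $\{P=0\}$ is continuous. If $P(b,z)=0$, then $P$ vanishes along the integral curve through $y$. The projection of this curve to $B$ lies in one stratum, by Lemma 1.2. So its velocity in $B\times\mathbf C$ is the lift of $v$ to $\{P=0\}$. $\square$

## 2. Construction of the blow-analytic retraction

Let $t$ be a holomorphic function on $W$. An *Euler system* on $(W,t)$ is a resolved stratification compatible with $W_0=\{t=0\}$, together with admissible fields $v_0,u_1,\dots,u_k$ such that:

- $v_0(t)=t$, and $v_0$ vanishes on $W_0$;
- $u_j(t)=0$, and at each point of $W_0$ the $u_j$ span the tangent space of the stratum over $\mathbf R$.

Euler systems lift through Lemma 1.3. They also lift through Lemma 1.4, if we add $P\partial_z$ and $iP\partial_z$ to the $\hat u_j$.

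**2.1. Case of a polydisc.**

**Proposition 2.1.** *Let $K\subset\mathbf C^n$ be a compact polydisc, and let $h_\alpha(x,t)$ be finitely many functions holomorphic near $K\times\{0\}$. Some neighbourhood of $K\times\{0\}$ carries an Euler system compatible with all the sets $\{h_\alpha=0\}$.*

*Proof.* We use induction on $n$. For $n=0$ take $v_0=t\partial_t$.

Let $n>0$, and let $K$ be the unit polydisc. Discard the zero functions and divide the others by powers of $t$, so that $h_\alpha(x,0)\not\equiv0$. Add $x_1,\dots,x_n$ to the list, and put $h=\prod h_\alpha$. Choose $1<R_1<R_2<R_3$ such that the $h_\alpha$ are holomorphic near $R_3K\times\{0\}$.

Let $\pi(x,t)=(x_1^m,\dots,x_n^m,t)$, and let $G$ be its group of deck transformations, of order $m^n$. Define $H$ by $H\circ\pi=\prod_{\omega\in G}h(\omega x,t)$. We claim that for large $m$, Weierstrass preparation applies to $H$ on a cylinder containing all of $K\times\{0\}$.

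The set
$$\Sigma=\{\zeta x;\ |\zeta|=1,\ x\in R_3K,\ h(x,0)=0\}$$
is compact and subanalytic, of real dimension at most $2n-1$. Its $\varepsilon$-neighbourhood has volume $O(\varepsilon)$. Now $m^nR_1^{-m}\to0$. So for any fixed $C$ and all large $m$, there is a point $y$ with $R_1\le|y_i|\le R_2$ and
$$\operatorname{dist}(\omega y,\Sigma)>CR_1^{-m}\quad\text{for all }\omega\in G.\tag{2.1}$$
Put $e=(y_1^m,\dots,y_n^m)$, and suppose that $e_n$ has the largest modulus. On the target of $\pi$, write points of $\mathbf C^n$ as $(b,0)+ze$, with $b\in\mathbf C^{n-1}$. Then $K\subset\{|b_i|\le2,\ |z|<1\}$. For large $m$ the cylinder $\{|b_i|\le3,\ |z|\le1\}$ lies in the interior of $R_3^mK$.

Consider a point of this cylinder with $z=\zeta^m$, $|\zeta|=1$. Each of its preimages is within $CR_1^{-m}$ of some $\zeta\omega y$, where $C$ is independent of $m$. By (2.1), $H$ has no zero with $|b_i|\le3$, $|z|=1$ and $t$ small. Thus $H$ is a unit times a monic polynomial $P(b,t,z)$ on the cylinder, as claimed. Its degree is positive because $H(0)=0$.

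Let $a_j$ be the roots of $P$, and choose $x^{(j)}$ over $(b,0)+a_je$. The coefficients of
$$\prod_{i\ne j}\bigl(T-(a_i-a_j)\bigr)\quad\text{and}\quad\prod_{j}\prod_{\omega\in G}\bigl(T-h_\alpha(\omega x^{(j)},t)\bigr)$$
are holomorphic in $(b,t)$. Apply the inductive hypothesis to these coefficients on $\{|b_i|\le2\}$. The multiplicity of the root $T=0$ of each polynomial is then locally constant on the strata. Nonzero roots stay nonzero nearby, so zero roots stay zero along a stratum. Consequently the number of distinct roots of $P$ is locally constant on each stratum $S$, and $\{h_\alpha=0\}$ is open and closed in $\pi^{-1}(S')$. No $h_\alpha$ vanishes on $\pi^{-1}(S'')$.

Lemma 1.4 gives an Euler system on the cylinder. Since the coordinates $x_i$ are among the $h_\alpha$, the map $\pi$ is an unramified covering over each stratum. Lemma 1.3 completes the proof. $\square$

**2.2. General case.** Let $f\colon\mathcal X\to\Delta$ be proper, and let $A_1,\dots,A_l\subset\mathcal X$ be closed analytic subsets. After shrinking $\Delta$, the real analytic space underlying $\mathcal X$ has bounded embedding dimension. So it has a real analytic embedding $\iota\colon\mathcal X\to\mathbf R^N$ [ABT]. Define
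$$g\colon\mathcal X\times\mathbf C^N\to\mathbf C^N,\qquad g(x,w)=w-\iota(x).$$

In a minimal local embedding of $\mathcal X$, the map $\iota$ extends to an immersion with real values. Hence $\ker dg$ contains no complex line. At a zero of $g$, the Levi form of $|g|^2$ on a vector $V$ is a positive multiple of $|dg(V)|^2+|dg(iV)|^2$, and so it is positive definite. For small $\delta$ and $\varepsilon$, the space
$$W=\{|g|<\varepsilon,\ |f|<\delta\}$$
therefore has the strictly plurisubharmonic exhaustion $(\varepsilon^2-|g|^2)^{-1}+(\delta^2-|f|^2)^{-1}$. It is Stein [N2], and it has a closed embedding in some $\mathbf C^n$ [N1].

Embed $W$ in $\mathbf C^n\times\mathbf C$ with last coordinate $t=f$. Apply Proposition 2.1, on a large polydisc, to equations of $W$, of $\operatorname{Sing}W$ and of the inverse images of the $A_j$. After decreasing $\varepsilon$ and $\delta$, we get an Euler system on $W$ compatible with these sets. The components of the $Y_S$ that map onto irreducible components of $W$ form a resolution $Y\to W$. Let $D_Y$ be its boundary divisor.

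By Sard's theorem, choose a small $c\in\mathbf C^N$ that is a regular value of $g$ on every stratum, on $Y$, and on every intersection of components of $D_Y$. Projection identifies $g^{-1}(c)$ with $\mathcal X$, where now $\Delta=\{|t|<\delta\}$. Let $M\subset Y$ be the inverse image of $g^{-1}(c)$, let $\sigma\colon M\to\mathcal X$ be the induced map, and put $D=M\cap D_Y$.

Let $L$ be the real matrix with columns $dg(u_j)$. It has rank $2N$ on the compact set $g^{-1}(c)\cap W_0$, and hence near it. For $\zeta\in\mathbf C$ put
$$v_\zeta=\zeta v_0-\sum_jc_ju_j,\qquad(c_j)=L^{\mathsf T}(LL^{\mathsf T})^{-1}dg(\zeta v_0).$$
By (1.1) the $c_j$ are real analytic on every $Y_S$, so $v_\zeta$ is admissible. Moreover
$$dg(v_\zeta)=0,\qquad v_\zeta(f)=\zeta f,\qquad v_\zeta|_{W_0}=0.\tag{2.2}$$
Shrink $\Delta$ once more, and let $\mathbf v$ and $\mathbf w$ be the fields induced on $M$ by $v_{-1}$ and $v_i$.

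To identify the fibres of the specialization we need a lemma. Cohomology means sheaf cohomology.

**Lemma 2.2.** *Let $r\colon\mathcal X\to\mathcal X_0$ be a continuous retraction, $A\subset\mathcal X$ a closed analytic set, and $s\ne0$. Suppose that $A^+=A\cap f^{-1}((0,1]s)$ has a topological trivialization over $(0,1]s$ that preserves $r$. Then $A\cap r_s^{-1}(p)$ has the cohomology of the Milnor fibre of $f|_A$ at $p$.*

*Proof.* By the fibration theorem [Lê], the cohomology of the Milnor fibre is $\varinjlim H^*(U\cap A^+)$, taken over the neighbourhoods $U$ of $p$. The map $(r,f)$ is proper and its fibre over $(p,0)$ is $\{p\}$. So the sets $r^{-1}(V)\cap\{|f|<\eta\}$, with $V$ a neighbourhood of $p$ in $\mathcal X_0$, are cofinal. By the trivialization, the limit is $\varinjlim H^*(A\cap r_s^{-1}(V))=H^*(A\cap r_s^{-1}(p))$. $\square$

**Theorem 2.3.** *Let $f\colon\mathcal X\to\Delta$ be any proper holomorphic function, and let $A_1,\dots,A_l$ be closed analytic subsets of $\mathcal X$. After shrinking $\Delta$, there are a real analytic manifold $M$, a proper surjective real analytic map $\sigma\colon M\to\mathcal X$, a closed set $D\subset M$, and real analytic vector fields $\mathbf v,\mathbf w$ on $M$ with the following properties.*

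(i) *The map $\sigma$ is an isomorphism from $M\setminus D$ onto a dense open subset of $\mathcal X$. In suitable real analytic local coordinates $(z,y)\in\mathbf C^k\times\mathbf R^{k'}$, we have $D=\{z_1\cdots z_k=0\}$, and $f\circ\sigma$ is zero or a unit times a monomial in $z$. The functions $\mathbf v(z_j)/z_j$ and $\mathbf w(z_j)/z_j$ are analytic, so both fields lift analytically to the oriented blow-up.*

(ii) *The flows of $\mathbf v$ and $\mathbf w$ descend to continuous flows $\phi_\tau$ ($\tau\ge0$) and $\psi_\theta$ ($\theta\in\mathbf R$) on $\mathcal X$. These fix $\mathcal X_0$ pointwise and preserve the $A_j$. They give subanalytic homeomorphisms from $\mathcal X_s$ onto $\mathcal X_{e^{-\tau}s}$ and $\mathcal X_{e^{i\theta}s}$.*

(iii) *As $\tau\to\infty$, the maps $\phi_\tau$ converge uniformly to a retraction $r\colon\mathcal X\to\mathcal X_0$, and $r\circ\phi_\tau=r$. Thus the flow is a strong deformation retraction.*

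(iv) *For $s\ne0$, the fibre $r_s^{-1}(p)$ has the cohomology of the Milnor fibre of $f$ at $p$.*

*Proof.* Assertion (i) follows from the choice of $c$, since the fields are logarithmic on $Y$.

The flows exist on $M$ for the stated times by (2.2) and properness. By Lemma 1.2, the projection of an integral curve depends only on the projection of its initial point, and it stays in one stratum. So the flows and their inverses descend. They are continuous and subanalytic because $\sigma$ is proper and surjective. Together with (2.2), this gives (ii).

The analytic map $\mathbf v(\iota\circ\sigma)$ vanishes where $f\circ\sigma$ does. After shrinking $\Delta$, the Łojasiewicz inequality gives $C,\alpha>0$ such that
$$\Bigl|\frac d{d\tau}\,\iota(\phi_\tau(x))\Bigr|\le C|f(x)|^\alpha e^{-\alpha\tau}.$$
Integration proves (iii), and Lemma 2.2 gives (iv). $\square$

*Remark 2.4.* If $\mathcal X\subset\mathbf P^{n-1}\times\Delta$, then $\sigma$ can be taken holomorphic. Run the proof of Proposition 2.1 on $\mathbf C^n\times\Delta$ with homogeneous equations. A linear change of coordinates makes $h$ a unit times a monic polynomial, so no power map is needed, and all the auxiliary functions are homogeneous. The strata, their resolutions and $v_0$ are then $\mathbf C^*$-equivariant. Divide by $\mathbf C^*$ over $\{x\ne0\}$, and take the images of $-v_0$ and $iv_0$.

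**2.3. Failure of transverse vector fields.** Let $Z\subset\mathbf P^1\times\mathbf P^1\times\Delta$ be the smooth surface $\lambda_1\mu_1=t\lambda_0\mu_0$. Put $\lambda=\lambda_1/\lambda_0$ and $\mu=\mu_1/\mu_0$. Define $\mathcal X\subset Z\times\mathbf P^3$ by
$$\lambda_1(x_1^3+x_2^3+x_3^3)=\lambda_0x_1x_2x_3,$$
and let $f=t$. The fibres of $\mathcal X\to Z$ are the cones over the cubics $C_\lambda$ of the Hesse pencil. We identify $Z$ with the locus of their vertices.

**Proposition 2.5.** *Let $\sigma\colon M\to\mathcal X$ be any complex resolution such that $\sigma^{-1}(\mathcal X_0\cup Z)$ lies in a divisor with simple normal crossings. Let $M'$ be the oriented blow-up of the components of $\sigma^{-1}(\mathcal X_0)$, with projection $\sigma'\colon M'\to\mathcal X$. Let $r'$ be the retraction onto $\partial M'$ along any $C^1$ vector field pointing strictly outwards on every face. Then $\sigma'\circ r'$ does not factor through $\sigma'$ on any neighbourhood of $\partial M'$.*

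*Proof.* A general fibre of $M\to Z$ is a resolution of the cone over $C_\lambda$. Over the vertex it contains one copy of $C_\lambda$, and all other components there are rational curves. Hence one component $E$ of the normal crossing divisor maps onto $Z$ with general fibre $C_\lambda$.

Work over a neighbourhood of $\lambda=\mu=0$. Some component $F_1$ of $E\cap\{f=0\}$ maps onto $\{\lambda=0\}$. It meets a component $F_2$ of $E\cap\{\mu=0\}$ along a compact connected curve $C$. We claim that a third component meets $C$.

Otherwise, near $C$ we have $\operatorname{div}\lambda=aF_1+bF_2$ and $\operatorname{div}\mu=dF_2$, with $a,d>0$. On a finite unramified covering of a neighbourhood of $C$, the functions $(\lambda^d/\mu^b)^{1/(ad)}$ and $\mu^{1/d}$ define a smooth proper family of curves over a bidisc. The components of its general fibres are unramified coverings of bounded degree of the curves $C_\lambda$. Their $j$-invariants are bounded near the origin. Since the degrees of the isogenies are bounded, $j(C_\lambda)$ is bounded along a sequence $\lambda\to0$. But $j(C_\lambda)\to\infty$. This proves the claim.

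At such a triple point choose coordinates on $M$ with $E=\{z_4=0\}$ and $\{f=0\}=\{z_1z_2z_3=0\}$. Up to units, $\lambda=z^{\mathbf a}$ and $\mu=z^{\mathbf b}$, where $\mathbf a,\mathbf b\in\mathbf N^3$, $b_1=0<a_1$ and $b_2>0$. These vectors are independent, so we may absorb the units in the coordinates. Put
$$I=\{i;\ b_i>0\},\qquad J=\{i;\ b_i=0\},\qquad\Phi(\nu)=\max_{i\in I}\nu_i-\max_{j\in J}\nu_j.$$

For $\nu\in\mathbf R_{>0}^3$ consider the point $y_\nu=(\varepsilon^{\nu_1},\varepsilon^{\nu_2},\varepsilon^{\nu_3},0)$. Its image in $\mathcal X$ is the point $(\varepsilon^{\mathbf a\cdot\nu},\varepsilon^{\mathbf b\cdot\nu})$ of $Z$. Along the vector field, each of $|z_1|,|z_2|,|z_3|$ decreases at a rate between two positive constants. For small $\varepsilon$ it follows that $\mu(r'(y_\nu))=0$ if $\Phi(\nu)>0$, and $\mu(r'(y_\nu))\ne0$ if $\Phi(\nu)<0$.

One of $I,J$ is a singleton $\{i\}$. Let $\kappa\ne0$ be orthogonal to $\mathbf a$ and $\mathbf b$. It is not proportional to $(1,1,1)$, so $\kappa_j\ne\kappa_i$ for some $j$. Take $\nu_i=\nu_j=2$, with remaining coordinate $1$. For small $\eta>0$, the numbers $\Phi(\nu\pm\eta\kappa)$ have opposite signs. The two corresponding points have the same image under $\sigma'$ and different images under $\sigma'\circ r'$. $\square$

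## 3. Some properties of subanalytic bundles

From now on *definable* means globally subanalytic. *Smooth* means definable and of class $C^k$, where $k$ is large and may decrease finitely many times. Our spaces carry finite partitions, inherited from stratifications, and all trivializations are required to preserve them.

A *bundle* is a continuous definable map that is definably trivial over the members of a finite definable open covering. We use Shiota's isotopy lemma [Sh1, Theorem II.6.1]:

*A proper smooth map from a locally closed definable Whitney stratified set to $\mathbf R^m$, submersive on each stratum, is definably trivial.*

A definable manifold is covered by finitely many open sets definably diffeomorphic to $\mathbf R^m$, namely tubular neighbourhoods of cells. So such a map to a definable manifold is a bundle.

Let $K$ be a convex definable set and $k_0\in K$. Trivializations along $K$ are normalized to be the identity at $k_0$.

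**Lemma 3.1.** *A bundle $E\to B\times K$ is definably isomorphic, over $B\times K$, to $E_{k_0}\times K$.*

*Proof.* First let $K=[0,1]$. By compactness, uniform finiteness and definable choice, $B$ has a finite partition into cells with the following property. On each cell there are continuous definable functions $0=\varphi_0<\dots<\varphi_l=1$ such that each closed band between consecutive graphs lies in a trivializing open set. These functions extend, with the same property, to an open neighbourhood $V$ of the cell. Concatenation trivializes $E$ over $V\times[0,1]$.

Take a definable partition of unity $\chi_1,\dots,\chi_m$ subordinate to these sets $V_j$. Over $b$, use the $j$-th trivialization to move the parameter from $k_0+(k-k_0)\sum_{i<j}\chi_i(b)$ to $k_0+(k-k_0)\sum_{i\le j}\chi_i(b)$. The composition is the required isomorphism.

For general $K$, apply this to the pull-back by $(b,k,u)\mapsto(b,k_0+u(k-k_0))$, $u\in[0,1]$. $\square$

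**Lemma 3.2.** *Let $A$ be a locally closed definable Whitney stratified set and $p\colon A\to B$ a smooth map to a manifold. Let $\varphi_l$ be finitely many continuous definable functions on $A$, smooth near their zeros. Put $\mu=\min\varphi_l$, $E=\{\mu\ge0\}$ and $\partial E=\{\mu=0\}$. Suppose that $p|_E$ is proper, and that at each $x\in E$ the map formed by $p$ and the $\varphi_l$ vanishing at $x$ is a submersion on the stratum of $x$.*

*Then $(E,\partial E)\to B$ is a bundle. Over each compact definable $B_1\subset B$ it has a collar: a definable homeomorphism $\{0\le\mu\le\delta\}\cong\partial E\times[0,\delta]$ over $B_1$, with second coordinate $\mu$.*

*Proof.* By transversality, cutting the strata according to the signs of the $\varphi_l$ gives a Whitney stratification of $E$ on which $p$ is submersive. This proves the first assertion.

For the second, replace $A$ by a relatively compact neighbourhood of the part of $E$ over a compact neighbourhood of $B_1$. Stratified submersivity is an open condition, by Whitney's condition (a). So the hypotheses hold for $p\times\mathrm{id}\colon A\times\mathbf R\to B\times\mathbf R$ and the functions $\varphi_l(x)-u$, over a neighbourhood of $B_1\times\{0\}$. Apply Lemma 3.1 to the boundary $\{\mu(x)=u\}$. $\square$

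**Lemma 3.3.** *Let $E\to K$ be continuous and definable. Let $E$ be the union of closed definable sets $E_0,\dots,E_n$, with continuous definable maps $\beta_j\colon E_j\to B_j$. Put $\partial E_j=E_j\cap\bigcup_{l>j}E_l$. Suppose that:*

(a) *$(E_j,\partial E_j)\to B_j\times K$ is a bundle, with a collar over $B_j\times\{k_0\}$;*

(b) *for $j<l$ and $x\in E_l$, the value $\beta_l(x)$ determines whether $x\in E_j$, and if so determines $\beta_j(x)$.*

*Then $E\to K$ has a definable trivialization preserving all the $E_j$ and $\beta_j$.*

*Proof.* We use descending induction on $j$. By (b), the trivialization of $\bigcup_{l>j}E_l$ restricts to a trivialization of $\partial E_j$ over $B_j$. By Lemma 3.1, $(E_j,\partial E_j)\cong(F,\partial F)\times K$ over $B_j\times K$. In these terms the given trivialization is a family $g_k$ of homeomorphisms of $\partial F$ over $B_j$, with $g_{k_0}=\mathrm{id}$. Extend it to the collar $\partial F\times[0,1]$ by $(y,u)\mapsto(g_{k+u(k_0-k)}(y),u)$, and by the identity outside the collar. $\square$

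## 4. Subanalytic retraction over an arbitrary base

Let $\mathcal X\subset\mathbf R^N$ and $\mathcal B\subset\mathbf R^d$ be locally closed definable sets, with $0\in\mathcal B$. Let $f\colon\mathcal X\to\mathcal B$ be a proper map induced by a linear projection. We assume that $f$ is *stratified off the central fibre*. This means that $\mathcal B\setminus\{0\}$ is partitioned into finitely many manifolds $T$, and each $\mathcal X_T=f^{-1}(T)$ has a finite Whitney stratification whose strata $Y$ map submersively to $T$. All strata are definable analytic manifolds.

Let $\mathcal Z=\{Z_0,\dots,Z_n\}$ be a Whitney stratification of $\mathcal X_0$, with connected strata ordered by dimension. Put $Z_{<i}=\bigcup_{j<i}Z_j$. In Sections 4.1–4.3 we assume *Thom's condition*:

(A) if $y_k\in Y$ tends to $z\in Z_i$ and $\ker d(f|_Y)_{y_k}$ tends to $\Lambda$, then $T_zZ_i\subset\Lambda$.

**4.1. Tubes.**

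**Lemma 4.1.** *There are definable open sets $U_i$ with $Z_i\subset U_i\subset\mathbf R^N\setminus Z_{<i}$, smooth retractions $\pi_i\colon U_i\to Z_i$, and smooth functions $\rho_i\colon U_i\to[0,3)$ with zero set $Z_i$, which have the following properties. We set $\rho_i=3$ outside $U_i$.*

(1) *The map $g_i=(\pi_i,\rho_i)\colon U_i\to Z_i\times[0,3)$ is proper, $|x-\pi_i(x)|^2\le\rho_i(x)$, and $\rho_i$ is continuous off $Z_{<i}$.*

(2) *For $j<i$, we have $\rho_j\pi_i=\rho_j$ on $U_i$, and $\pi_j\pi_i=\pi_j$ on $U_i\cap U_j$.*

(3) *For $l>i$, the map $g_i$ is a submersion on $Z_l\cap U_i$.*

(4) *For each stratum $Y$ over $T$, the map $(\pi_i,f)\colon Y\cap U_i\to Z_i\times T$ is a submersion.*

*Proof.* Suppose the tubes with index $j<i$ have been constructed. Start with the nearest point retraction $P$ onto $Z_i$. For $j=i-1,\dots,0$ in turn, we change $P$ so that $g_jP=g_j$ near $Z_i\cap\{\rho_j<2\}$.

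For $x$ near $Z_i\cap U_j$, let $Q(x)$ be the point of $Z_i\cap g_j^{-1}(g_j(x))$ nearest to $P(x)$. By (3) and the implicit function theorem, $Q$ is a smooth retraction. Replace $P$ by $P\circ((1-\chi)P+\chi Q)$, where $\chi$ is a smooth function of $\rho_j$ equal to $1$ on $[0,2]$ and to $0$ on $[5/2,3]$. This does not spoil an equality $g_lP=g_l$ with $l>j$. Indeed, on $U_j\cap U_l$ that equality implies $g_jP=g_j$ by (2), and then $Q=P$.

Call the final map $\pi_i$. Replace each earlier $\rho_j$ by $\min(2\rho_j,3)$, and shrink $U_j$ accordingly. Then (2) holds near $Z_i$. So does (4), by (A).

Put $d(x)=|x-\pi_i(x)|^2$. Let $x\in Z_l$ tend to $z\in Z_i$, and let $\nu$ be a limit direction of $x-\pi_i(x)$. By Whitney's conditions, any corresponding limit of $T_xZ_l$ contains $T_zZ_i$ and $\nu$. Also $d\pi_i(\nu)=0$. The differential of $\sqrt d$ tends to a form that vanishes on $T_zZ_i$ and equals $1$ on $\nu$. Hence $(\pi_i,d)$ is a submersion on $Z_l$ near $Z_i$.

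Let $V$ be a definable open neighbourhood of $Z_i$, disjoint from $Z_{<i}$, on which all this holds. Choose a smooth $\delta\colon Z_i\to(0,1]$ such that the closed ball of radius $\sqrt{3\delta(z)}$ about $z$ lies in $V$, and this radius is less than $\frac12\operatorname{dist}(z,Z_{<i})$. Then $\rho_i=d/(\delta\circ\pi_i)$ and $U_i=\{x\in V;\ \rho_i<3\}$ satisfy (1) as well. $\square$

Repeated use of (2) and (3) shows that for $j_1<\dots<j_m<i$,
$$(\pi_{j_1},\rho_{j_1},\dots,\rho_{j_m})\ \text{ is a submersion on }Z_i\cap U_{j_1}\cap\dots\cap U_{j_m}.\tag{4.1}$$

**4.2. Collapsing the tubes.** For $0<\varepsilon\le1$ define the compact sets
$$Z_i^\varepsilon=\{z\in Z_i;\ \rho_j(z)\ge\varepsilon\text{ for }j<i\},\qquad D_i^\varepsilon=\{x;\ \rho_i(x)\le\varepsilon,\ \pi_i(x)\in Z_i^\varepsilon\}.$$
For $j<i$ let $\partial_jZ_i^\varepsilon$ be the face $\{\rho_j=\varepsilon\}$ of $Z_i^\varepsilon$, and let $\partial Z_i^\varepsilon$ be the union of these faces.

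**Lemma 4.2.** *There are maps $\kappa^i_\varepsilon\colon Z_i^1\to\mathcal X_0$, $0\le\varepsilon\le1$, jointly continuous and definable, with $\kappa^i_1=\mathrm{id}$, such that:*

(1) *for $\varepsilon>0$, $\kappa^i_\varepsilon$ is a homeomorphism onto $Z_i^\varepsilon$ that respects the faces;*

(2) *on $\partial_jZ_i^1$ we have $\pi_j\kappa^i_\varepsilon=\kappa^j_\varepsilon\pi_j$ for $\varepsilon>0$, and $\kappa^i_0=\kappa^j_0\pi_j$;*

(3) *$\kappa^i_0$ maps $Z_i^1\setminus\partial Z_i^1$ homeomorphically onto $Z_i$.*

*Proof.* Whenever $\kappa^j$ has been constructed, put
$$\beta_j(x,\varepsilon)=(\kappa_\varepsilon^j)^{-1}\pi_j(x)\in Z_j^1\qquad(x\in D_j^\varepsilon).$$
By (1), (2) and Lemma 4.1(2), for $j<l$ and $x\in D_l^\varepsilon$,
$$x\in D_j^\varepsilon\iff\beta_l(x,\varepsilon)\in\partial_jZ_l^1,\quad\text{and then}\quad\beta_j=\pi_j\beta_l.\tag{4.2}$$

Suppose $\kappa^j$ is given for $j<i$. On $Z_i$ put $\mu=\min_{j<i}\rho_j$. Consider the family $\mu\colon E=\{\mu\le1\}\to(0,1]$, with the pieces $E_j=E\cap\{\rho_j=\mu\}$ and the maps $\beta_j(z,\mu(z))$.

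Apply Lemma 3.2 to $g_j\colon Z_i\cap\{\rho_j<2\}\to Z_j\times(0,2)$ and the functions $\rho_l-\rho_j$, $j<l<i$. Transversality is (4.1). For properness, note that $g_j$ is proper on the part of $Z_{j+1}\cup\dots\cup Z_i$ where $\rho_j<2$, and that we remove from it the open neighbourhoods $\{\rho_l<\rho_j\}$ of the intermediate strata. The piece $E_j$ is the pull-back of the resulting bundle by $(b,\varepsilon)\mapsto(\kappa^j_\varepsilon(b),\varepsilon)$.

By (4.2), Lemma 3.3 applies. It gives a homeomorphism $c\colon\partial Z_i^1\times(0,1]\to E$ that respects the faces and satisfies
$$c(y,1)=y,\qquad\mu(c(y,u))=u,\qquad\pi_jc(y,u)=\kappa_u^j\pi_j(y)\quad(y\in\partial_jZ_i^1).$$
Since $|c-\pi_jc|\le\sqrt u$ on this face, $c$ extends continuously to $u=0$ by $c(y,0)=\kappa_0^j\pi_j(y)$. A collar of $\partial Z_i^1$, given by Lemma 3.2, extends it to $1\le u\le1+\delta$.

Let $\ell_\varepsilon\colon[1,1+\delta]\to[\varepsilon,1+\delta]$ be the increasing affine bijection. Put $\kappa^i_\varepsilon(c(y,u))=c(y,\ell_\varepsilon(u))$ on the collar, and let $\kappa^i_\varepsilon$ be the identity elsewhere. Properties (1)–(3) follow from those of $c$. $\square$

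**4.3. Global construction.** On $D_j^\varepsilon$ put $R(x,\varepsilon)=\kappa_0^j\beta_j(x,\varepsilon)$. By (4.2) and Lemma 4.2(2) these definitions agree on overlaps. So $R$ is continuous and definable on $\{(x,\varepsilon);\ \min_j\rho_j(x)\le\varepsilon\}$, and
$$|R(x,\varepsilon)-x|\le\sqrt\varepsilon+\max_j\sup|\kappa^j_\varepsilon-\kappa^j_0|\longrightarrow0\quad\text{as }\varepsilon\to0.\tag{4.3}$$

Let $e(\tau)=\sup\{\min_j\rho_j(x);\ x\in\mathcal X,\ |f(x)|\le\tau\}$. By properness, $e(\tau)\to0$ as $\tau\to0$. Being definable, $e$ is smooth for small $\tau>0$. Put $\varepsilon(s)=e(|s|)+|s|$, and shrink $\mathcal B$ so that this function is smooth off $0$ and less than $1$. Define
$$r(x)=R\bigl(x,\varepsilon(f(x))\bigr)\ \text{ if }f(x)\ne0,\qquad r(x)=x\ \text{ if }f(x)=0.$$
By (4.3), $r$ is a continuous definable retraction.

**Theorem 4.3.** *Suppose that (A) holds. For every stratum $T$ of $\mathcal B\setminus\{0\}$, the subanalytic retraction $r$ has the following properties.*

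(i) *Let $\gamma\colon K\to T$ be a continuous definable map from a convex set. The pulled-back family has a definable stratum-preserving trivialization $\Gamma_k\colon\mathcal X_{\gamma(k_0)}\to\mathcal X_{\gamma(k)}$ with $r\circ\Gamma_k=r$.*

(ii) *The map $(r,f)$ is a bundle over each $Z_j\times T$, compatibly with the strata of $\mathcal X_T$.*

(iii) *For $p\in\mathcal X_0$ and $0<|s|\ll\eta\ll1$, the inclusion $r_s^{-1}(p)\subset\mathcal X_s\cap B(p,\eta)$ is a homotopy equivalence.*

*Proof.* Consider the open set
$$\Omega_j=\{(z,s)\in Z_j\times T;\ \rho_l(z)>e(|s|)\text{ for }l<j\}.$$
Over it we apply Lemma 3.2 to the map $(\pi_j,f)$ on $\mathcal X_T\cap U_j$ and the single function $\varepsilon\circ f-\rho_j$. Properness and submersivity of $(\pi_j,f)$ come from Lemma 4.1.

Let $x\in\mathcal X_s$ lie over $\Omega_j$, with $\rho_j(x)=\varepsilon(s)$. Then $\rho_l(x)\le e(|s|)$ for some $l$, and necessarily $l>j$. Near $x$ we have $(g_j,f)=(g_j\times\mathrm{id})\circ(\pi_l,f)$, which is a submersion on the stratum of $x$. Thus $\{\rho_j\le\varepsilon\circ f\}$ is a bundle $\mathcal E_j\to\Omega_j$, with collars over compact sets.

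For (i), let $E$ be the pulled-back family and write $\varepsilon=\varepsilon(\gamma(k))$. Let $E_j$ consist of the points $(x,k)$ with $x\in D_j^\varepsilon$. It is the pull-back of $\mathcal E_j$ to $Z_j^1\times K$ by $(b,k)\mapsto(\kappa^j_\varepsilon(b),\gamma(k))$.

Its boundary $\{\rho_j=\varepsilon\}$ equals $E_j\cap\bigcup_{l>j}E_l$. Indeed, for a boundary point the least $l$ with $\rho_l<\varepsilon$ exceeds $j$, and the point lies in $D_l^\varepsilon$. The other inclusion is clear. By (4.2) and Lemma 3.3, $E$ has a trivialization preserving all the $\beta_j$. It therefore preserves $r=\kappa_0^j\beta_j$.

For (ii), take $x\in\mathcal X_s$ and the least $j$ with $\rho_j(x)\le\varepsilon(s)$. Then $x\in D_j^{\varepsilon(s)}$ and $\beta_j\notin\partial Z_j^1$, so $r(x)\in Z_j$. By Lemma 4.2(3), $(r,f)^{-1}(Z_j\times T)$ is therefore the pull-back of $\mathcal E_j$ by
$$(z,s)\mapsto\bigl(\kappa^j_{\varepsilon(s)}(\kappa^j_0)^{-1}(z),\,s\bigr).$$

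For (iii), write $B_\eta=B(p,\eta)$. Since $r_s$ is proper and definable, $r_s^{-1}(p)\subset r_s^{-1}(B_\eta)$ is a homotopy equivalence for all $\eta$ below some $\eta_0$. By (i) there are only finitely many types of $r_s$ over $\mathcal X_0$, so $\eta_0$ can be chosen independent of $s$. We may also assume that the distance to $p$ has no critical value in $(0,\eta_0]$ on the strata of $\mathcal Z$.

Fix $\eta<\eta_0/5$. For small $s$, condition (A) implies that this distance has no critical value in $[\eta/2,5\eta]$ on the strata of $\mathcal X_s$. Also, by (4.3),
$$r_s^{-1}(B_{\eta/2})\subset\mathcal X_s\cap B_\eta\subset r_s^{-1}(B_{2\eta})\subset\mathcal X_s\cap B_{4\eta}.$$
The inclusion of the first set in the third is a homotopy equivalence. So is the inclusion of the second in the fourth, by the isotopy lemma. Hence all three inclusions are homotopy equivalences. $\square$

**4.4. Complex case.** Let $f\colon\mathcal X\to\mathcal B$ be a proper morphism of complex spaces, with a complex analytic stratification off the central fibre. Embed a neighbourhood of $\mathcal X_0$ real analytically by $(\iota,f)$, as in Section 2.2. Over a small ball about $0$, we are then in the setting above.

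**Theorem 4.4.** *For a complex analytic Whitney stratification $\mathcal Z$ of $\mathcal X_0$, the following conditions are equivalent:*

(a) *Thom's condition (A) holds;*

(b) *over a neighbourhood of $0$ there is a subanalytic retraction with properties (i)–(iii) of Theorem 4.3;*

(c) *over a neighbourhood of $0$ there is a continuous retraction for which the trivializations in (i) and (ii) exist locally on $T$ and on $Z_j\times T$, as stratum-preserving homeomorphisms.*

*Proof.* It remains to prove that (c) implies (a). We recall the facts needed.

Let $U\subset\mathbf C^m$ be open, and let $V\subset U\times\Delta$ be analytic and pure dimensional, with no component in a fibre. Let $\Psi$ be the specialization of constructible functions. It is linear and depends only on the values over $\Delta\setminus\{0\}$. For $A$ analytic, $\Psi\mathbf 1_A(p)$ is the Euler characteristic of the Milnor fibre of $A$ at $p$.

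The support of the characteristic cycle of $\Psi\,\mathrm{Eu}_V$ is the set of limits, as $t\to0$, of conormal vectors to the fibres $V_t$ ([Sa2, §4]; see also [BMM]). Here $\mathrm{Eu}_V$ is the local Euler obstruction, which is constant on connected Whitney strata. Finally, the characteristic cycle of a function constant on Whitney strata lies in the union of their conormal bundles.

Suppose that (A) fails for $Y$ at $p\in Z_j$. Near $p$, embed $\mathcal X$ in $U\times\mathcal B$ over $\mathcal B$. Some covector $\xi$, not zero on $T_pZ_j$, is a limit of conormal vectors to fibres of $f|_Y$. These conormal vectors form a constructible set. By curve selection, $(p,\xi)$ is their limit along a holomorphic arc $(y(t),\xi(t))$.

Pull the family and the retraction back by $\gamma=f\circ y$. Over the punctured disc, the connected components of the pulled-back strata form a Whitney stratification. The trivializations in (c) preserve these components, by continuity. Let $V$ be the closure of the pull-back of $Y$. Over the punctured disc, $\mathrm{Eu}_V$ is a linear combination of functions $\mathbf 1_A$, where the $A$ are closures of such components.

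By (i) and Lemma 2.2, for a fixed small $t\ne0$,
$$\Psi\mathbf 1_A(q)=\chi\bigl(A\cap r_t^{-1}(q)\bigr).$$
By (ii) this function of $q$ is constant on the strata of $\mathcal Z$. Hence so is $\Psi\,\mathrm{Eu}_V$. But its characteristic cycle contains $(p,\xi)$, which is not conormal to $Z_j$. This is a contradiction. $\square$

**4.5. Families over a disc.**

**Corollary 4.5.** *Let $f\colon\mathcal X\to\Delta$ be any proper holomorphic function. Take any complex analytic Whitney stratification of $\mathcal X$ in which $\mathcal X_0$ is a union of strata. After shrinking $\Delta$, there is a subanalytic retraction $r$ with properties (i)–(iii) of Theorem 4.3.*

*Moreover, for $s\ne0$ there are a subanalytic monodromy homeomorphism $\Theta$ of $\mathcal X_s$ and a continuous trivialization $\Gamma_{\rho,\theta}\colon\mathcal X_s\to\mathcal X_{\rho e^{i\theta}s}$, for $0<\rho\le1$ and $\theta\in\mathbf R$, such that*
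$$\Gamma_{\rho,\theta+2\pi}=\Gamma_{\rho,\theta}\circ\Theta,\qquad r\circ\Gamma_{\rho,\theta}=r_s,\qquad r_s\circ\Theta=r_s.$$

*Proof.* After shrinking $\Delta$, the function $f$ is a submersion on the strata off $\mathcal X_0$. Condition (A) holds for every such Whitney stratification, by [BMM, Théorème 4.2.1] or [P2]. So Theorem 4.3 applies.

Part (i), with $K=(0,1]\times[0,2\pi]$, gives a trivialization $\Gamma'_{\rho,\theta}$ preserving $r$. Put $\Theta_\rho=(\Gamma'_{\rho,0})^{-1}\Gamma'_{\rho,2\pi}$ and $\Theta=\Theta_1$, and define
$$\Gamma_{\rho,\theta}=\Gamma'_{\rho,\theta}\circ\Theta_\rho^{-1}\circ\Theta_{\rho+(1-\rho)\theta/2\pi}.$$
Then $\Gamma_{\rho,2\pi}=\Gamma_{\rho,0}\circ\Theta$, so $\Gamma$ extends equivariantly to all $\theta$. $\square$

This is the compatibility requested by Deligne, in the formulation of [P1, §4.5].
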